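\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\gb}{\overline g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A short proof of the density theorem with boundary]
{A short proof of the density theorem for initial data sets with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee, Lesourd, and Unger that harmonic asymptotics are dense among asymptotically flat initial data sets with compact boundary, subject to the dominant energy condition and with prescribed null expansion. The ends are replaced by a contraction argument on Euclidean space that leaves the rest of the manifold unchanged. The strict energy condition and the null expansion are then matters for a scalar conformal factor.
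\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many arguments about mass begin by improving the asymptotics of the data. R.~Schoen and S.-T.~Yau \cite{SY81a} did this for scalar-flat metrics, approximating them by scalar-flat metrics that are conformally flat near infinity. In the spacetime setting one must improve the second fundamental form as well.

An \emph{initial data set} $(M^n,g,k)$ consists of a Riemannian manifold and a symmetric $(0,2)$-tensor. Its momentum tensor is $\pi^{ij}=k^{ij}-(\tr_gk)g^{ij}$, and its \emph{constraints} are
\[
\mu=\tfrac12\left(R_g+\tfrac1{n-1}(\tr_g\pi)^2-|\pi|_g^2\right),\qquad J=\Div_g\pi .
\]
The \emph{dominant energy condition} (\emph{DEC}) is the inequality $\mu\ge|J|_g$, and \emph{vacuum} means that $\mu$ and $J$ vanish. The counterpart of conformal flatness is \emph{harmonic asymptotics} (Definition~\ref{harm}). Its density was proved by J.~Corvino and Schoen \cite{CS06} for vacuum data, and by M.~Eichmair, L.-H.~Huang, D.~Lee, and Schoen \cite{EHLS} under the DEC. Results of this kind are still used in recent proofs of positive mass theorems \cite{HKLZ,Tsang}. Lee, M.~Lesourd, and R.~Unger \cite[Theorem 1.1]{LLU} treated manifolds with boundary, and our purpose is to give a simpler proof of their theorem.

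\begin{thm}[Density theorem with boundary]\label{main}
Let $(M^n,g,k)$ be a complete asymptotically flat initial data set with compact boundary that satisfies the DEC. Fix $p>n$, and fix $q\in(\frac{n-2}2,n-2)$ below the decay rate of $(g,k)$. Then $(g,k)$ can be approximated in $W^{2,p}_{-q}\times W^{1,p}_{-q-1}$, with the constraints converging in $L^1$, by asymptotically flat data that satisfy the DEC, have harmonic asymptotics in every end, and give $\partial M$ the same outer null expansion $\theta^+$.

The approximations can be taken to satisfy the strict DEC, with constraints decaying at any prescribed rate. They can instead be taken to be vacuum outside a compact set, and vacuum on all of $M$ if $(g,k)$ is.
\end{thm}

\begin{rk}
We also prove the more general form \cite[Theorem 3.7]{LLU}, in which either null expansion may be prescribed on each boundary component, near its original value in $W^{1-\frac1p,p}$. See Theorem~\ref{main2}. The proof gives one additional conclusion: if neither the strict DEC nor a new null expansion is required, then the data can be left unchanged on any given compact set.
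\end{rk}

The main application in \cite{LLU} is the following inequality. We recall in Section~\ref{PMTsec} how it follows.

\begin{thm}[Spacetime positive mass theorem with boundary]\label{PMT}
Let $(M^n,g,k)$ be as in Theorem~\ref{main}, with $3\le n\le7$. Suppose that each component of $\partial M$ has $\theta^+\le0$ or $\theta^-\ge0$. Then the ADM energy-momentum of every end satisfies $E\ge|P|$.
\end{thm}

The proof of Theorem~\ref{main} in \cite{LLU} follows \cite{CS06,EHLS}. It cuts off the data and restores the constraints by solving a system of $n+1$ equations on all of $M$. The null expansion must therefore be completed to an elliptic boundary condition for that system, which is checked in almost-Fermi coordinates. One then needs Fredholm theory with rough coefficients, a unique continuation argument to deal with the cokernel, a uniform inverse function theorem, and boundary regularity for the nonlinear system.

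None of these steps occurs below. We divide the problem into two independent parts.

\begin{enumerate}
\item \emph{The ends} (Theorem~\ref{ends}). We construct a right inverse of the Euclidean linearized constraint operator with two properties: it preserves vanishing on the unit ball, and its values have the form required by harmonic asymptotics near infinity. This reduces to one scalar equation on $\R^n$. After rescaling, a contraction argument replaces each end without changing anything else, so the boundary plays no role. This part alone proves Theorem~\ref{main}, except for the strict DEC.
\item \emph{The compact region} (Proposition~\ref{strict}). Because of (1), the strict DEC has to be arranged only on a compact set, and there an explicit conformal factor suffices. If the null expansion is to be changed, we also solve one linear Robin problem for the Laplacian.
\end{enumerate}

The only analytic inputs are the Sobolev inequality and four classical facts about scalar potentials, stated in Section~\ref{defs}. No result of \cite{LLU} is used. We do not reprove the auxiliary theorem on prescribing the constraints throughout $M$ \cite[Theorem 3.1]{LLU}, which this approach does not need, nor do we discuss equality in Theorem~\ref{PMT}.

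Several of our tools come from earlier work. The closest in method is that of Y.~Mao and Z.~Tao \cite{MT}, which builds on S.-J.~Oh and D.~Tataru \cite{OT} and is continued in \cite{MOT}. From it we take the fundamental solutions supported in cones, their use with an angular partition of unity, the formula for $w$ in \eqref{Sdef}, and the idea of iterating with the flat operator. What we add is Lemma~\ref{scalar}, which joins the conic solutions to the Newtonian potential and so produces harmonic asymptotics. Rescaling a distant annulus goes back to Corvino \cite{Cor00}. Corvino and Huang \cite{CH} replace an end by a member of an admissible family, preserving the DEC and a large compact set. Their theorem assumes two more derivatives and does not preserve vacuum. Our use of an orthonormal frame in \eqref{Phi} is a variant of their modified constraint operator.

The conformal change in (2) is that of Schoen and Yau \cite{SY81b}. J.~Jaracz \cite{Jaracz} used it to reprove the perturbation to the strict DEC for smooth three-dimensional data with boundary, by solving a nonlinear Neumann problem on $M$. His argument preserves the sign of the null expansions and does not give harmonic asymptotics. Finally, exponentiating a function without critical points is a familiar way to construct Carleman weights \cite{FI}.

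\section{Preliminaries}

\subsection{Notation and definitions}\label{defs}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge3$ with compact, possibly empty, boundary. Outside a compact neighborhood of $\partial M$ it is a finite, nonempty union of ends, each identified with $\{|x|>R_0\}\subset\R^n$. For $\lambda>R_0$, let $M_\lambda$ be the compact manifold obtained by deleting $\{|x|>\lambda\}$ from every end. We write $\gb$ for the Euclidean metric, and also for a fixed smooth extension of it from the ends to $M$, which is used to define norms. Fix a smooth function $\chi:\R^n\to[0,1]$ equal to $1$ on the unit ball $B_1$ and to $0$ outside $B_2$, and put $\chi_\lambda(x)=\chi(x/\lambda)$.

Weighted spaces follow the conventions of \cite{Lee}. Thus, with $\langle x\rangle=(1+|x|^2)^{1/2}$,
\[
\|f\|_{W^{j,p}_{-\tau}(\R^n)}^p=\sum_{i\le j}\int_{\R^n}\left|\langle x\rangle^{\tau+i}\partial^if\right|^p\langle x\rangle^{-n}\,dx,
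\]
and $C^{j,\alpha}_{-\tau}$ is the corresponding H\"older space. We write $O_{j,\alpha}(|x|^{-\tau})$ for a quantity that lies in $C^{j,\alpha}_{-\tau}$ near infinity.

\begin{defn}
Data $(g,k)$ on $M$ are \emph{asymptotically flat} with decay rate $q_0>\frac{n-2}2$ if they are locally $C^{2,\alpha}\times C^{1,\alpha}$ up to the boundary for some $\alpha\in(0,1)$, their constraints are integrable, and in each end
\[
g-\gb=O_2(|x|^{-q_0}),\qquad k=O_1(|x|^{-q_0-1}).
\]
\end{defn}

We are free to decrease $q_0$, so we fix from now on $\alpha\in(0,1)$ and exponents
\[
p>n,\qquad \tfrac{n-2}2<q<q_0<n-2 .
\]
Let $\|\cdot\|_{\mathcal D}$ denote the norm of $W^{2,p}_{-q}\times W^{1,p}_{-q-1}$. Since $p>n$, convergence of $(g,k)$ in this norm is equivalent to convergence of $(g,\pi)$.

\begin{defn}\label{harm}
Let $s=\frac4{n-2}$ and $(\mathfrak LY)^{ij}=\partial_iY^j+\partial_jY^i-(\partial_lY^l)\delta^{ij}$. An end has \emph{harmonic asymptotics} if $g=u^s\gb$ and $\pi=u^{-\frac32s}\mathfrak LY$ near infinity, where
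\[
u=1+a|x|^{2-n}+O_{2,\alpha}(|x|^{1-n}),\qquad Y^i=b_i|x|^{2-n}+O_{2,\alpha}(|x|^{1-n})
\]
for some constants $a$ and $b_i$.
\end{defn}

Let $\nu$ be the unit normal of $\partial M$ that points into $M$, and let $H=\Div_{\partial M}\nu$. The outer and inner \emph{null expansions} are $\theta^\pm=\pm H+\tr_{\partial M}k$. Given a division of the boundary components into two groups $\partial^+M$ and $\partial^-M$, we let $\Theta(g,k)\in C^{1,\alpha}(\partial M)$ be the function equal to $\theta^\pm$ on $\partial^\pm M$.

We will use the following classical facts.

\begin{enumerate}
\item[(F1)] On $\R^n$, the Laplacian is an isomorphism $W^{2,p}_{-q}\to L^p_{-q-2}$ and $C^{2,\alpha}_{-q}\to C^{0,\alpha}_{-q-2}$. In both cases its inverse is the Newtonian potential. See \cite{McOwen} and \cite[Appendix A]{Lee}.

\item[(F2)] Suppose that $U=O_{2,\alpha}(|x|^{-q})$ and $\Delta U=O_{0,\alpha}(|x|^{-n-\beta})$, where $\beta>0$ and $\beta\ne1$. Then $U=c|x|^{2-n}+O_{2,\alpha}(|x|^{2-n-\min(\beta,1)})$ for some constant $c$. See \cite{Meyers} and \cite[Appendix A]{Lee}.

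\item[(F3)] Let $K$ be smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $2-n$, and let $B$ be any ball. On functions supported in $\overline B_2$, convolution with $K$ is bounded from $L^p$ to $W^{2,p}(B)$ and from $C^{0,\alpha}$ to $C^{2,\alpha}(\overline B)$. These are the Calder\'on--Zygmund and Schauder estimates; see \cite[Chapter VI]{Stein}.

\item[(F4)] Let $(N,g)$ be a compact connected manifold with $C^{2,\alpha}$ metric, nonempty boundary, and inward normal $\nu$. Let $c\in C^{1,\alpha}(\partial N)$ be positive. For each $b\in C^{1,\alpha}(\partial N)$ there is a unique $y\in C^{2,\alpha}(N)$ with $\Delta_gy=0$ in $N$ and $\partial_\nu y-cy=b$ on $\partial N$. It satisfies $\|y\|_{W^{2,p}}\le C\|b\|_{W^{1-\frac1p,p}}$, with $C$ independent of $b$. See \cite[Theorem 6.31]{GT} and \cite[Chapter 2]{Grisvard}.
\end{enumerate}

\subsection{Conformal changes of initial data}

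We parametrize conformal changes in the way that makes the null expansions linear in the conformal factor.

\begin{lem}\label{conformal}
Let $\phi>0$ and $(g',k')=(\phi^{-2}g,\phi^{-1}k)$. Regarding each momentum density as a one-form by means of its own metric, we have
\begin{align}
\mu'&=\phi^2\mu+(n-1)\left(\phi\Delta_g\phi-\tfrac n2|d\phi|_g^2\right),\label{confmu}\\
J'&=\phi J-(n-1)k(\nabla\phi,\cdot),\label{confJ}\\
\theta'^{\pm}&=\phi\theta^\pm\mp(n-1)\partial_\nu\phi.\label{conftheta}
\end{align}
In particular, wherever $\mu\ge|J|_g$ and $|d\phi|_g\le\phi$,
\begin{equation}\label{confDEC}
\mu'-|J'|_{g'}\ge(n-1)\,\phi\,\big(\Delta_g\phi-(n+|k|_g)|d\phi|_g\big).
\end{equation}
\end{lem}

\begin{proof}
The quantity $(\tr_gk)^2-|k|_g^2$ is multiplied by $\phi^2$, and $\tr_{\partial M}k$ by $\phi$. So \eqref{confmu} and \eqref{conftheta} are the usual transformation laws for scalar and mean curvature. Writing $\phi=e^{-f}$, we have
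\begin{align*}
\Div_{g'}k'&=e^{-f}\big(\Div_gk+(n-1)k(\nabla f,\cdot)-(\tr_gk)\,df\big),\\
d\tr_{g'}k'&=e^{-f}\big(d\tr_gk-(\tr_gk)\,df\big),
\end{align*}
and the difference is \eqref{confJ}. Hence $|J'|_{g'}=\phi|J'|_g\le\phi^2|J|_g+(n-1)\phi|k|_g|d\phi|_g$, which gives \eqref{confDEC}.
\end{proof}

\subsection{Nearly flat initial data}\label{flat}

On a subset of $\R^n$ we describe initial data by the pair of symmetric matrices
\[
z=(h,w),\qquad h=g-\gb,\qquad w=(\det g)^{\frac3{2n}}\,\pi .
\]
The reason for this choice is that the form of the data in Definition~\ref{harm} becomes linear: it reads $z=(v\gb,\mathfrak LY)$, with $1+v=u^s$. Let $g^{1/2}$ be the positive square root of the matrix $(g_{ij})$, and define
\begin{equation}\label{Phi}
\Phi(z)=(2\mu,\ g^{1/2}J).
\end{equation}
The second entry lists the components of $J$ in a $g$-orthonormal frame, so its Euclidean length is $|J|_g$. Prescribing $\Phi(z)$ therefore prescribes $\mu-|J|_g$ exactly.

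The coordinate expressions for $R_g$ and $\Div_g\pi$ show that
\[
\Phi(z)=Lz+Q(z),\qquad Lz=\big(\partial_i\partial_jh_{ij}-\Delta\tr h,\ \partial_jw^{ij}\big),
\]
where the trace is Euclidean and each component of $Q(z)$ is a finite sum of terms of the types
\begin{equation}\label{Qterms}
a(h)\,h\,\partial^2h,\qquad a(h)\,h\,\partial w,\qquad a(h)\,\partial h\,\partial h,\qquad a(h)\,w\,\partial h,\qquad a(h)\,w\,w,
\end{equation}
with $a$ smooth. Under the rescaling $z^\lambda(x)=(h(\lambda x),\lambda w(\lambda x))$ we have
\begin{equation}\label{scaling}
\Phi(z^\lambda)(x)=\lambda^2\,\Phi(z)(\lambda x).
\end{equation}

Rescaled asymptotically flat data are small in Sobolev norms, but their H\"older norms are only known to be finite. We accommodate this with a parameter $\sigma\in(0,1]$. For $j=0,1,2$, consider the Banach spaces
\[
X_j=W^{j,p}_{j-2-q}(\R^n)\cap C^{j,\alpha}_{j-2-q}(\R^n),\qquad
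\|f\|_j=\|f\|_{W^{j,p}_{j-2-q}}+\sigma\|f\|_{C^{j,\alpha}_{j-2-q}} .
\]
We use the same notation for vector and matrix valued functions, and we put $\|z\|=\|h\|_2+\|w\|_1$. \emph{All constants in estimates for these norms will be independent of $\sigma$.} This is automatic for linear operators that are bounded in the Sobolev and H\"older norms separately, such as $\partial:X_j\to X_{j-1}$ and $\Delta^{-1}:X_0\to X_2$.

\begin{lem}\label{quadratic}
There are constants $r_0>0$ and $C$ such that if $\|z\|,\|z'\|\le r_0$, then $|h|\le\frac12$ everywhere and
\[
\|Q(z)-Q(z')\|_0\le C\big(\|z\|+\|z'\|\big)\|z-z'\| .
\]
\end{lem}

\begin{proof}
Put $[f]_1=\sup\langle x\rangle|f|$ and $[f]_2=\sup(|f|+\langle x\rangle|\partial f|)$. Since $p>n$ and $q>0$, the weighted Sobolev inequality bounds $[f]_j$ by a multiple of the Sobolev part of $\|f\|_j$. The product estimates
\[
\|ff'\|_0\le C[f]_2\|f'\|_0,\qquad \|ff'\|_0\le C\big([f]_1\|f'\|_1+[f']_1\|f\|_1\big)
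\]
hold for the Sobolev and H\"older parts separately. Hence multiplication is bounded on $X_2\times X_0$ and on $X_1\times X_1$, with values in $X_0$, uniformly in $\sigma$. Each term in \eqref{Qterms} is thus $a(h)$ times a bounded bilinear expression in $z$. For $r_0$ small, the map $h\mapsto a(h)$ is bounded and Lipschitz with respect to $[\,\cdot\,]_2$ by the chain rule. The first product estimate now gives the result.
\end{proof}

The next lemma is essentially \cite[Proposition 24]{EHLS}. We include its proof.

\begin{lem}\label{expansion}
Suppose that $z=(v\gb,\mathfrak LY)$ near infinity, where $(v,Y)=O_{2,\alpha}(|x|^{-q})$, and that $\Phi(z)=O_{0,\alpha}(|x|^{-n-2})$. Then $z$ has harmonic asymptotics.
\end{lem}

\begin{proof}
Let $U=(v,Y)$. We have
\[
\big((1-n)\Delta v,\ \Delta Y\big)=Lz=\Phi(z)-Q(z).
\]
Since $Q(z)=O_{0,\alpha}(|x|^{-2q-2})$ and $2q+2>n$, (F2) gives $U=c|x|^{2-n}+O_{2,\alpha}(|x|^{2-n-\beta})$ for some $c\in\R^{n+1}$ and $\beta\in(0,1)$. Substituting this in \eqref{Qterms} yields
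\[
\Delta U=Q_0+O_{0,\alpha}(|x|^{-n-1-\beta}),
\]
where $Q_0$ comes from the quadratic terms evaluated on $c|x|^{2-n}$. It is smooth, even, and homogeneous of degree $2-2n$.

If $n\ge4$, then $Q_0$ can be absorbed in the error, and we set $U_1=0$. If $n=3$, then $\Delta(|x|^{-2}\psi)=|x|^{-4}(\Delta_{S^2}+2)\psi$ for functions $\psi$ on the sphere. The kernel of $\Delta_{S^2}+2$ consists of odd functions, so $Q_0=\Delta U_1$ for some smooth $U_1$ homogeneous of degree $-2$. In both cases (F2), applied to $U-U_1$, gives $U=c|x|^{2-n}+O_{2,\alpha}(|x|^{1-n})$. Finally,
\[
u=(1+v)^{1/s}=1+v/s+O_{2,\alpha}(|x|^{4-2n}),
\]
and $4-2n\le1-n$.
\end{proof}

\section{Density theorems}

\subsection{Density theorem for the ends}

The first theorem produces harmonic asymptotics. It assumes no energy condition, and it changes the data only far out in the ends.

\begin{thm}[Replacing the ends]\label{ends}
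For every $A>0$ there are constants $\lambda_0>4R_0$ and $C$ with the following property. Let $\lambda\ge\lambda_0$, and let $(g,k)$ be asymptotically flat data on $M$ such that
\begin{equation}\label{decay}
|h|+|x|\big(|\partial h|+|w|\big)+|x|^2\big(|\partial^2h|+|\partial w|\big)\le A|x|^{-q_0}\quad\text{for }|x|\ge\lambda/4 .
\end{equation}
Let $\mu_\infty$ be a smooth function on the ends with
\begin{equation}\label{tail}
|\mu_\infty|+|x||\partial\mu_\infty|\le|x|^{-n-2}.
\end{equation}
Then there are asymptotically flat data $(\tilde g,\tilde k)$ that equal $(g,k)$ on $M_\lambda$, have harmonic asymptotics in every end, and satisfy
\begin{equation}\label{newconstraints}
\tilde\mu=\chi_\lambda\mu+(1-\chi_\lambda)\mu_\infty,\qquad|\tilde J|_{\tilde g}=\chi_\lambda|J|_g\qquad\text{for }|x|\ge\lambda .
\end{equation}
Moreover,
\begin{align}
\|(\tilde g,\tilde k)-(g,k)\|_{\mathcal D}&\le C\lambda^{q-q_0},\label{closeD}\\
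\|(\tilde\mu,\tilde J)-(\mu,J)\|_{L^1}&\le C\int_{M\setminus M_\lambda}\big(|\mu|+|J|+|x|^{-n-2}\big)\,dx.\label{closeL1}
\end{align}
\end{thm}

The proof requires a suitable right inverse of $L$. We begin with the scalar operator $DV=\partial_i\partial_jV^{ij}$, acting on symmetric matrix fields. Let $\mathring X_0\subset X_0$ be the closed subspace of functions that vanish on $B_1$.

\begin{lem}\label{scalar}
There are a radius $\Lambda$ and a bounded linear operator $S$, from $\mathring X_0$ to the symmetric matrix fields in $X_2$, such that for every $f\in\mathring X_0$:
\begin{enumerate}
\item $DSf=f$;
\item $Sf=0$ on $B_1$;
\item $Sf$ is a scalar function times $\gb$ outside $B_{2\Lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=\Delta^{-1}f$. The field $(1-\chi)U\gb$ has properties (2) and (3), and
\[
D\big((1-\chi)U\gb\big)=f-G,\qquad G:=\Delta(\chi U).
\]
The error $G$ is supported in $\overline B_2\setminus B_1$, because $G=f=0$ on $B_1$. We will move this error outward along cones until it is small in the weighted norm.

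Choose a finite smooth partition of unity $\{\omega_m\}$ on $S^{n-1}$, with no $\omega_m$ identically zero, such that any two points of $\supp\omega_m$ have nonnegative inner product. Extend each $\omega_m$ to be homogeneous of degree zero, and set
\[
K_m^{ij}(x)=\frac{\omega_m(x)}{\int_{S^{n-1}}\omega_m}\,\frac{x^ix^j}{|x|^n},\qquad V=\sum_mK_m*(\omega_mG).
\]
For a test function $\psi$, integration in polar coordinates gives
\[
\int_{\R^n}K_m^{ij}\,\partial_i\partial_j\psi\,dx
=\frac1{\int_{S^{n-1}}\omega_m}\int_{S^{n-1}}\omega_m(e)\int_0^\infty t\,\frac{d^2}{dt^2}\psi(te)\,dt\,de=\psi(0).
\]
So each $K_m$ is a fundamental solution of $D$, and $DV=G$. If $x\in\supp(\omega_mG)$ and $x'\in\supp K_m$, then $x\cdot x'\ge0$, and hence $|x+x'|\ge|x|\ge1$. Therefore $V=0$ on $B_1$.

For $\Lambda\ge4$ define
\[
S_\Lambda f=(1-\chi)U\gb+\chi_\Lambda V .
\]
This has properties (2) and (3), and $S_\Lambda:\mathring X_0\to X_2$ is bounded by (F1) and (F3). Since $\chi_\Lambda G=G$,
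\[
DS_\Lambda f=f+\mathcal Ef,\qquad \mathcal Ef:=2\,\partial_i\chi_\Lambda\,\partial_jV^{ij}+V^{ij}\,\partial_i\partial_j\chi_\Lambda .
\]
The function $\mathcal Ef$ is supported in $\{\Lambda\le|x|\le2\Lambda\}$. On this annulus, differentiation under the integral gives $|\partial^jV|\le C\Lambda^{2-n-j}\|G\|_{L^1}$ for $j\le2$, so that
\[
|\mathcal Ef|+\Lambda|\partial\mathcal Ef|\le C\Lambda^{-n}\|G\|_{L^1}.
\]
By (F1), $\|G\|_{L^1}\le C\|f\|_{L^p_{-q-2}}$. As $\sigma\le1$, we obtain
\[
\|\mathcal Ef\|_0\le C\Lambda^{q+2-n}\|f\|_0,
\]
with $C$ independent of $\Lambda$ and $\sigma$. Since $q<n-2$, we can fix $\Lambda$ so that $\mathcal E:\mathring X_0\to\mathring X_0$ has norm at most $\frac12$. Then $S=S_\Lambda(I+\mathcal E)^{-1}$ has all three properties.
\end{proof}

A formula now takes us from $D$ to $L$.

\begin{lem}\label{inverse}
There is a bounded linear operator $\mathcal S:(\mathring X_0)^{n+1}\to X_2\times X_1$ such that $L\mathcal S\xi=\xi$, $\mathcal S\xi=0$ on $B_1$, and near infinity $\mathcal S\xi=(v\gb,\mathfrak LY)$ with $(v,Y)=O_{2,\alpha}(|x|^{-q})$.
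\end{lem}

\begin{proof}
Given $\xi=(\xi_0,\dots,\xi_n)$, let $V_a=S\xi_a$, and define $\mathcal S\xi=(h,w)$ by
\begin{equation}\label{Sdef}
h=V_0-\tfrac1{n-1}(\tr V_0)\,\gb,\qquad w^{ij}=\partial_l\big(V_i^{jl}+V_j^{il}-V_l^{ij}\big).
\end{equation}
Both matrices are symmetric and vanish on $B_1$. We have $h-(\tr h)\gb=V_0$, so the first entry of $L(h,w)$ is $DV_0=\xi_0$. In $\partial_jw^{ij}$ the last two terms cancel, leaving $DV_i=\xi_i$. Near infinity $V_a=U_a\gb$ with $U_a=O_{2,\alpha}(|x|^{-q})$. There \eqref{Sdef} becomes $h=-\frac1{n-1}U_0\gb$ and $w=\mathfrak LY$, where $Y=(U_1,\dots,U_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ends}]
We treat each end separately. Let $z$ represent $(g,k)$ there. Fix a smooth function $\eta$ supported in $\{\frac14<|x|<4\}$ and equal to $1$ near $\{\frac12\le|x|\le2\}$. On $\R^n$ define
\[
z_0=\eta z^\lambda,\qquad F=\chi\,\Phi(z_0)+(1-\chi)\big(2\lambda^2\mu_\infty(\lambda x),\,0\big).
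\]
By \eqref{decay}, $z_0$ has size $O(\lambda^{-q_0})$ in $C^2\times C^1$. By \eqref{tail}, the last term of $F$ is bounded by $2\lambda^{-n}|x|^{-n-2}$ on its support. So for $\lambda$ large, the Sobolev part of $\|z_0\|+\|F-Lz_0\|_0$ is at most $C_1\lambda^{-q_0}$, where $C_1$ depends only on $A$ and the fixed exponents. The H\"older norms involved are finite. We can therefore choose $\sigma$ so small that
\[
\|z_0\|+\|F-Lz_0\|_0\le r:=2C_1\lambda^{-q_0}.
\]
This choice affects none of our constants.

We look for a solution of $\Phi(z_1)=F$ of the form $z_1=z_0+\mathcal S\xi$. The equation says that $\xi\in(\mathring X_0)^{n+1}$ is a fixed point of
\[
\mathcal T\xi=F-Lz_0-Q(z_0+\mathcal S\xi).
\]
On $B_1$ we have $\mathcal S\xi=0$, and hence $\mathcal T\xi=F-\Phi(z_0)=0$. Thus $\mathcal T$ takes values in $(\mathring X_0)^{n+1}$. On the ball $\|\xi\|_0\le2r$ we have $\|z_0+\mathcal S\xi\|\le Cr$. For small $r$, Lemma~\ref{quadratic} then shows that $\|\mathcal T\xi\|_0\le r+Cr^2$ and that $\mathcal T$ has Lipschitz constant at most $Cr$. If $\lambda_0$ is large, $\mathcal T$ is therefore a contraction of this ball. Its fixed point gives $z_1\in X_2\times X_1$ with
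\[
\Phi(z_1)=F,\qquad \|z_1\|\le C\lambda^{-q_0},\qquad z_1=z^\lambda\ \text{ on }\{\tfrac12\le|x|\le1\}.
\]
Since $z_0$ has compact support, Lemmas~\ref{inverse} and~\ref{expansion} show that $z_1$ has harmonic asymptotics.

Now undo the rescaling: define $\tilde z$ on $\{|x|\ge\lambda/2\}$ by $\tilde z^\lambda=z_1$. It agrees with $z$ on $\{\lambda/2\le|x|\le\lambda\}$. So it extends by the original data on $M_\lambda$ to locally $C^{2,\alpha}\times C^{1,\alpha}$ data $(\tilde g,\tilde k)$. Harmonic asymptotics are invariant under rescaling. By \eqref{scaling},
\[
\Phi(\tilde z)=\chi_\lambda\Phi(z)+(1-\chi_\lambda)(2\mu_\infty,0)\qquad\text{for }|x|\ge\lambda,
\]
which gives \eqref{newconstraints}. Both metrics are within $\frac12$ of $\gb$ on this region, so \eqref{closeL1} follows. In particular, $(\tilde g,\tilde k)$ is asymptotically flat.

It remains to prove \eqref{closeD}. On $\{|x|\ge\lambda\}$, a change of variables gives $\|\tilde z\|_{\mathcal D}\le C\lambda^q\|z_1\|\le C\lambda^{q-q_0}$, and integrating \eqref{decay} gives $\|z\|_{\mathcal D}\le C\lambda^{q-q_0}$. The same bounds hold with $k$ in place of $w$, since $k$ is linear in $w$ with coefficients that are smooth functions of $h$. On $M_\lambda$ the two data sets agree.
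\end{proof}

\subsection{Density theorem for the dominant energy condition}

The following is the precise form of Theorem~\ref{main}, which is the case $\partial^+M=\partial M$ and $\tilde\theta=\theta$.

\begin{thm}[Density theorem with prescribed null expansion]\label{main2}
Let $(M^n,g,k)$, $p$, and $q$ be as in Theorem~\ref{main}. Divide the boundary into $\partial^+M$ and $\partial^-M$, and let $\theta=\Theta(g,k)$. For every $\ve>0$ there is a $\delta>0$ with the following property.

If $\tilde\theta\in C^{1,\alpha}(\partial M)$ and $\|\tilde\theta-\theta\|_{W^{1-\frac1p,p}}<\delta$, then there are asymptotically flat data $(\tilde g,\tilde k)$, of class $C^{2,\alpha}\times C^{1,\alpha}$ up to the boundary, that obey the DEC, have harmonic asymptotics in every end, and satisfy
\[
\Theta(\tilde g,\tilde k)=\tilde\theta,\qquad\|(\tilde g,\tilde k)-(g,k)\|_{\mathcal D}<\ve,\qquad\|(\tilde\mu,\tilde J)-(\mu,J)\|_{L^1}<\ve .
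\]
In addition, any one of the following can be arranged.
\begin{enumerate}[(a)]
\item $\tilde\mu>|\tilde J|_{\tilde g}$ on $M$, and $\tilde\mu+|\tilde J|_{\tilde g}\le f$ outside a compact set, where $f$ is any given positive continuous function.
\item $(\tilde g,\tilde k)$ is vacuum outside a compact set.
\item When $\tilde\theta=\theta$: the data $(\tilde g,\tilde k)$ equal $(g,k)$ on a given compact set, are vacuum outside a larger one, and are vacuum everywhere if $(g,k)$ is.
\end{enumerate}
\end{thm}

Theorem~\ref{ends} discards the constraints outside $M_{2\lambda}$. When we perturb to the strict DEC, we may therefore violate the DEC outside this set.

\begin{prop}[Perturbing to strict DEC on a compact set]\label{strict}
Let $(M,g,k)$ and $\theta$ be as in Theorem~\ref{main2}, and let $\lambda>R_0$. For every $\ve'>0$ there is a $\delta>0$ with the following property. If $\tilde\theta\in C^{1,\alpha}(\partial M)$ and $\|\tilde\theta-\theta\|_{W^{1-\frac1p,p}}<\delta$, then there are locally $C^{2,\alpha}\times C^{1,\alpha}$ data $(g',k')$, equal to $(g,k)$ outside $M_{3\lambda}$, such that:
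\begin{enumerate}
\item $\mu'>|J'|_{g'}$ on $M_{2\lambda}$, and $\Theta(g',k')=\tilde\theta$;
\item $(g',k')$ is within $\ve'$ of $(g,k)$ in $\|\cdot\|_{\mathcal D}$, and also in $C^2\times C^1$ on the ends;
\item $(\mu',J')$ is within $\ve'$ of $(\mu,J)$ in $L^1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the strict DEC.} Take a Morse function $\rho$ on $M_{3\lambda}$ that vanishes on $\partial M$ and has no critical points on $\partial M_{3\lambda}$ \cite[Theorem 2.5]{Milnor}. The interior of $M_{3\lambda}$ is connected, so a diffeomorphism supported in the interior can move the finitely many critical points into $\{2\lambda<|x|<3\lambda\}$. We may thus assume that $d\rho\ne0$ on $M_{2\lambda}$.

Let $\kappa=n+\max_{M_{2\lambda}}|k|_g$. Let $\psi\ge0$ be a smooth function on $M$, supported in $M_{3\lambda}$, with
\[
\psi=\cosh(N\rho)-1\quad\text{on }M_{2\lambda}.
\]
If the constant $N$ is large, then on $M_{2\lambda}$
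\[
\Delta_g\psi-\kappa|d\psi|_g\ge N\cosh(N\rho)\big(N|d\rho|_g^2-|\Delta_g\rho|-\kappa|d\rho|_g\big)>0 .
\]
Apply Lemma~\ref{conformal} with $\phi=1+t\psi$, and call the result $(g_1,k_1)$. For small $t>0$, it satisfies the strict DEC on $M_{2\lambda}$ by \eqref{confDEC}. Since $\psi$ and $d\psi$ vanish on $\partial M$, \eqref{conftheta} gives $\Theta(g_1,k_1)=\theta$. Fix $t$ so small that (2) and (3) hold for $(g_1,k_1)$ with $\ve'/2$ in place of $\ve'$. If $\tilde\theta=\theta$, the proof is complete.

\emph{Step 2: the null expansion.} In this step $\nu$, $\nabla$, and $\Delta$ refer to $g_1$. Choose a smooth function $\zeta$, supported in a collar of $\partial M$ disjoint from the ends, such that $\zeta=1$ and $\partial_\nu\zeta<-|\theta|$ on $\partial M$. We apply Lemma~\ref{conformal} to $(g_1,k_1)$ with $\phi=1+\zeta y$ and call the result $(g',k')$. By \eqref{conftheta}, the condition $\Theta(g',k')=\tilde\theta$ is equivalent to
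\[
\partial_\nu y-cy=\mp\frac{\tilde\theta-\theta}{n-1}\quad\text{on }\partial^\pm M,\qquad\text{where }\ c=-\partial_\nu\zeta\pm\frac{\theta}{n-1}>0 .
\]
By (F4), there is a harmonic function $y\in C^{2,\alpha}(M_\lambda)$ that satisfies this condition, together with $\partial_\nu y-y=0$ on the spheres $\{|x|=\lambda\}$. It obeys $\|y\|_{W^{2,p}}\le C\delta$, with $C$ independent of $\tilde\theta$. Since $p>n$ and $\Delta\phi=2\langle\nabla\zeta,\nabla y\rangle+y\Delta\zeta$, we obtain
\[
\|\phi-1\|_{W^{2,p}}+\|\phi-1\|_{C^1}+\|\Delta\phi\|_{C^0}\le C\delta .
\]
In particular, $\phi>0$ for small $\delta$. Second derivatives of $\phi$ enter \eqref{confmu} and \eqref{confJ} only through $\Delta\phi$, so the constraints change by at most $C\delta$ \emph{pointwise}. For small $\delta$, the strict DEC therefore persists on the compact set $M_{2\lambda}$. Properties (2) and (3) also hold for small $\delta$, since $\phi=1$ on the ends.
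\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose $A$ so that $(g,k)$ satisfies the inequality in \eqref{decay} with constant $A/2$ for all large $|x|$. Let $\lambda_0$ and $C$ be given by Theorem~\ref{ends} for this $A$. Fix $\lambda\ge\lambda_0$ so large that this inequality holds for $|x|\ge\lambda/4$, and that the right sides of \eqref{closeD} and \eqref{closeL1} are less than $\ve/2$.

For (c), take $\lambda$ so large that $M_\lambda$ also contains the given compact set, and apply Theorem~\ref{ends} to $(g,k)$ with $\mu_\infty=0$. The data near $\partial M$ do not change. The DEC and both vacuum statements follow from \eqref{newconstraints}.

For (a) and (b), first apply Proposition~\ref{strict}, which provides $\delta$. We choose $\ve'<\ve/2$ so small that $(g',k')$ satisfies \eqref{decay} with constant $A$, and that the right side of \eqref{closeL1} for $(g',k')$ is still less than $\ve/2$. Now apply Theorem~\ref{ends} to $(g',k')$, with the same $\lambda$. The resulting data have harmonic asymptotics and satisfy both $\ve$-estimates. They equal $(g',k')$ on $M_\lambda$, so they have null expansion $\tilde\theta$ and satisfy the strict DEC there. For $|x|\ge\lambda$,
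\begin{equation}\label{convex}
\tilde\mu-|\tilde J|_{\tilde g}=\chi_\lambda\big(\mu'-|J'|_{g'}\big)+(1-\chi_\lambda)\mu_\infty ,
\end{equation}
and $\mu'-|J'|_{g'}>0$ on the support of $\chi_\lambda$. Outside $M_{2\lambda}$ we have $(\tilde\mu,\tilde J)=(\mu_\infty,0)$.

Taking $\mu_\infty=0$ proves (b). For (a), take $\mu_\infty$ satisfying \eqref{tail} and $0<\mu_\infty\le f$. Such a function is obtained by summing a locally finite partition of unity with sufficiently small positive coefficients. Then \eqref{convex} is positive everywhere.
\end{proof}

\section{Positive mass theorem with boundary}\label{PMTsec}

This application uses two further published results, neither of which was needed above. The first is the theorem of G.~Galloway and Lee \cite{GL}, which rests on \cite{EHLS}: the conclusion of Theorem~\ref{PMT} holds if each boundary component satisfies one of the \emph{strict} inequalities $\theta^+<0$ or $\theta^->0$. The second is the continuity of the ADM energy-momentum \cite[Lemma 8.4]{Lee}: if asymptotically flat data converge in $\|\cdot\|_{\mathcal D}$ to asymptotically flat data, and the constraints converge in $L^1$, then $(E,P)$ converges in each end.

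\begin{proof}[Proof of Theorem~\ref{PMT}]
Let $\partial^+M$ be the union of the components on which $\theta^+\le0$, and let $\partial^-M$ be the union of the others. Given $\ve>0$, apply Theorem~\ref{main2} with $\tilde\theta=\theta\mp c$ on $\partial^\pm M$, where $c>0$ is a small constant. The new data satisfy the DEC and have $\tilde\theta^+<0$ on $\partial^+M$ and $\tilde\theta^->0$ on $\partial^-M$. Hence $\tilde E\ge|\tilde P|$ in each end. Letting $\ve\to0$ gives $E\ge|P|$.
\end{proof}

\end{document}
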